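\documentclass{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_p}
\newcommand{\ep}{\mathrm e_p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}

\title[Three-term and higher congruences]{Three-Term and Higher Congruences with Arbitrary Sets\\ and Short Intervals: Towards the Cube Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the solutions of
\[
\sum_{i=1}^r m_ix_i^{-s}\equiv\lambda\pmod p,
\]
where each $m_i$ lies in an arbitrary set of $N$ nonzero residues and each $x_i$ in an arbitrarily placed interval of length $N$. For five terms we prove the expected asymptotic formula when $N>p^{3/7+\varepsilon}$; the previous exponent was $14/29$. We also pass below the square root with four terms (exponent $4/9$) and with three terms (exponent $9/19$). With two terms this is impossible. For $r$ terms our exponent is $1/3+O(2^{-r/8})$, and when $s=1$ the exponent $1/3$ itself is attained for all $r\ge16$. The main input is a large values estimate for the associated double exponential sums.
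\end{abstract}

\maketitle

\noindent\textit{2020 Mathematics Subject Classification.}
Primary 11T23; Secondary 11B30, 11D79, 11L07.

\smallskip
\noindent\textit{Keywords.}
Congruences, short intervals, arbitrary sets, exponential sums, large values, incidence bounds.

\section{Introduction}

Let $p$ be a large prime, put $\ep(z)=\exp(2\pi iz/p)$, and fix an integer $s\ge1$. Given sets and intervals
\[
\cM_i\subseteq\F^*,\quad |\cM_i|=M,\qquad
\cX_i=L_i+\{1,\dots,H\}\subseteq\F^*\qquad(1\le i\le r),
\]
let $T_r(\lambda)$ count the solutions of
\[
m_1x_1^{-s}+\dots+m_rx_r^{-s}\equiv\lambda\pmod p,\qquad m_i\in\cM_i,\quad x_i\in\cX_i .
\]
We ask how small $H$ and $M$ can be if
\begin{equation}\label{eq:asymp}
T_r(\lambda)=\frac{(HM)^r}{p}\bigl(1+O(p^{-\delta})\bigr)
\end{equation}
is to hold with a fixed $\delta>0$, uniformly in $\lambda$, the sets and the shifts. The case $H=M=N$ is called \emph{balanced}.

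Shparlinski \cite{Sh} treated this problem when $s=1$ and the numerators also run over intervals. Work on arbitrary numerators has relied on two kinds of estimates. One counts coincidences among products of an interval and a set, as in Banks and Shparlinski \cite{BS}. The other bounds additive energies of reciprocals of an interval, as in Cilleruelo and Garaev \cite{CG} and Bourgain and Garaev \cite{BG}. Garaev and Shparlinski \cite{GS} combined them to prove \eqref{eq:asymp} for $r=6$ and $N>p^{17/35+\varepsilon}$, and asked whether five terms suffice for some $N<p^{1/2}$. Garaev, Pardo and Shparlinski \cite{GPS} showed that, for an initial interval, three terms represent every residue class at the exponent $14/29$. They did not obtain an asymptotic formula.

The closest earlier work is that of Zhi \cite{Zhi}, who answered the five-term question. It is proved there that \eqref{eq:asymp} holds for $r=5$ if $H\le p^{1/2}$ and
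\begin{equation}\label{eq:zhi}
H^{27}M^{26}>p^{14+\varepsilon}\bigl(H+\min\{M,p^{1/2}\}\bigr)^{24}.
\end{equation}
In the balanced case the range in \cite{Zhi} is $N>p^{\alpha_r+\varepsilon}$ for $r\ge5$, where $\alpha_5=14/29$ and $\alpha_r=\frac13+\frac4{9\sqrt r}+O(r^{-1})$. We know of no better exponents, and of no asymptotic formula for arbitrary sets below the square root when $r=3$ or $r=4$.

For a set $\cM\subseteq\F^*$ of $M$ elements and an interval $\cX\subseteq\F^*$ of length $H$, write
\[
S(a)=\sum_{m\in\cM}\sum_{x\in\cX}\ep(amx^{-s}),\qquad
W_r=W_r(\cM,\cX)=\sum_{a\in\F^*}\left|\frac{S(a)}{HM}\right|^r .
\]
The relative error in \eqref{eq:asymp} is at most $\max_iW_r(\cM_i,\cX_i)$. The papers \cite{GS,Zhi} bound $W_r$ by a second or fourth moment times a power of $\max_{a\ne0}|S(a)|$. We bound instead the number of frequencies at which $S$ has a given size. This leads to the following estimates.

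\begin{theorem}\label{thm:moments}
Let $H=M=N$ with $p^{1/3}\le N\le p^{1/2}$.
\begin{enumerate}
\item[(i)] For $2\le r\le24$,
\[
W_r\le N\Bigl(\frac p{N^3}\Bigr)^{\phi(r)}p^{o(1)},\qquad
\phi(r)=\min\Bigl\{\frac{3r}8,\ \frac{r+4}6,\ \frac{r+8}8\Bigr\}.
\]
\item[(ii)] For every fixed integer $\ell\ge1$,
\[
W_{8\ell}\le\bigl(pN^{-3+2^{1-\ell}}\bigr)^2p^{o(1)}.
\]
\item[(iii)] If $s=1$, then $W_{16}\le p^{1+o(1)}N^{-3}$.
\end{enumerate}
\end{theorem}

The idea is as follows. If $S$ is large on a set $\cA$, then summing over $\cA$ gives a large trilinear sum with phase $amx^{-s}$, in which $\cA$ and $\cM$ may exchange roles. We therefore need the additive energies of $\{ax^{-s}:a\in\cA,\ x\in\cX\}$, and these improve as $\cA$ grows. We estimate them with a Szemer\'edi--Trotter bound for translates of the curve $z=x^{-s}$. Such bounds became available in $\F$ through the recent theorem of Lewko \cite{Lew}, found independently by Miao and Xie \cite{MX} and extended to curves by Le Quang-Ham \cite{Le}. We include a proof of the case we need. For parts (ii) and (iii) we also use the additive growth of $\cA\cM$, which follows from Rudnev's point--plane theorem \cite{Rud}.

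For five terms we allow $H$ and $M$ to differ.

\begin{theorem}\label{thm:five}
Fix $\varepsilon>0$. Suppose that $H\le p^{1/2}$ and
\[
H^4M^3\ge p^{3+\varepsilon}.
\]
If $H<p^{1/3}$, suppose also that $\max\{H^{10}M^3,H^6M^5\}\ge p^{5+\varepsilon}$. Then, uniformly in $\lambda$,
\[
T_5(\lambda)=\frac{H^5M^5}p\bigl(1+O(p^{-\varepsilon/2+o(1)})\bigr).
\]
\end{theorem}

This contains the whole range \eqref{eq:zhi}. Indeed, \eqref{eq:zhi} gives $H^{15}M^{14}>p^{14+\varepsilon}$ if $M\le p^{1/2}$, and $H^{27}M^{26}>p^{26+\varepsilon}$ otherwise. In both cases $H^{6/5}M>p^{1+\varepsilon/26}$, which implies our hypotheses with a smaller $\varepsilon$.

\begin{corollary}\label{cor:five}
If $H=M=N>p^{3/7+\varepsilon}$, then \eqref{eq:asymp} holds for $r=5$ with some $\delta=\delta(\varepsilon)>0$.
\end{corollary}

For a general number of terms, define
\[
\beta_r=\begin{cases}
9/19,&r=3,\\
(r+4)/(3r+6),&4\le r\le8,\\
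(r+8)/(3r+16),&9\le r\le24,\\
\bigl(3-2^{1-\lfloor r/8\rfloor}\bigr)^{-1},&r\ge25.
\end{cases}
\]

\begin{theorem}\label{thm:r}
Fix $r\ge3$ and $\varepsilon>0$. If $H=M=N>p^{\beta_r+\varepsilon}$, then \eqref{eq:asymp} holds with some $\delta=\delta(r,\varepsilon)>0$. When $s=1$, one may replace $\beta_r$ by $(24-r)/(56-2r)$ for $8\le r\le16$, and by $1/3$ for every $r\ge16$.
\end{theorem}

Thus $\beta_r=1/3+O(2^{-r/8})$. The first values compare with those of \cite{Zhi} as follows.
\[
\begin{array}{c|cccccccc}
r&3&4&5&6&7&8&9&10\\ \hline
\alpha_r&-&-&14/29&8/17&6/13&5/11&13/29&35/79\\
\beta_r&9/19&4/9&3/7&5/12&11/27&2/5&17/43&9/23
\end{array}
\]
Since $9/19<14/29$, our three-term range is already wider than the five-term range of \cite{Zhi}. It also improves the exponent in the representation theorem of \cite{GPS}, and does so for arbitrary shifts.

Three is the least number of terms for which a range below the square root exists. To see this, take all $\cX_i=\cX$ and let each $\cM_i$ contain $\{x^s:x\in\cX\}$. Then $T_r(r)\ge N^r$, so \eqref{eq:asymp} forces $N\gg p^{1/r}$. It is natural to expect that $1/r$ is the true threshold. We do not prove this, and we obtain nothing below $1/3$. The obstacle is described at the end of the paper.

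Section~\ref{sec:aux} contains the energy and incidence estimates, and Section~\ref{sec:moments} proves Theorem~\ref{thm:moments}. Theorem~\ref{thm:five} and its corollary are proved in Section~\ref{sec:five}, and Theorem~\ref{thm:r} in Section~\ref{sec:balanced}.

Implied constants may depend on $s,r,\ell,\varepsilon$ only. We write $U\lesssim V$, or $U\le Vp^{o(1)}$, if $U\ll_\xi p^\xi V$ for every $\xi>0$, with the same uniformity. For functions on $\F$ we use counting measure, additive convolution $*$, and $\widehat f(a)=\sum_tf(t)\ep(at)$. In particular
\begin{equation}\label{eq:parseval}
\sum_{a\in\F}|\widehat f(a)|^{2\ell}=p\,\|f^{*\ell}\|_2^2,
\end{equation}
where $f^{*\ell}$ is the convolution of $\ell$ copies of $f$.

\section{Auxiliary estimates}\label{sec:aux}

In this section and the next, $\cX=L+\{1,\dots,H\}\subseteq\F^*$ and $H\le p^{1/2}$. For a set $\cA\subseteq\F^*$ of $A\ge1$ elements, define the probability distributions
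\[
\nu_\cA(t)=\frac1{AH}\#\{(a,x)\in\cA\times\cX:ax^{-s}=t\},\qquad \eta=\nu_{\{1\}},
\]
and put
\[
\rho(A)=\frac1A+\frac1H+\frac1{(Ap)^{1/4}}.
\]

\begin{lemma}\label{lem:mult}
We have $\|\nu_\cA\|_2^2\lesssim\rho(A)/H$.
\end{lemma}

\begin{proof}
The number of solutions of $a_1x_1^{-s}=a_2x_2^{-s}$ with $a_i\in\cA$ and $x_i\in\cX$ is $(AH)^2\|\nu_\cA\|_2^2$. By \cite[Lemma~2.5]{GS}, which extends \cite[Theorem~2.1]{BS} to all shifts and all $s$, for $H<p^{2/3}$ this number is
\[
\lesssim H^2A^2p^{-1}+HA^{7/4}p^{-1/4}+HA+A^2 .
\]
The first term is at most the last, because $H\le p^{1/2}$.
\end{proof}

For $(c,b)\in\F^2$ let
\[
\gamma_{c,b}=\{(x,z)\in\F^2:(z-b)(x-c)^s=1\}.
\]
The next lemma is not new, as it can be deduced from \cite[Theorem~1.1]{Le}. Our proof is a variant of Lewko's interpolation with an extra slope variable \cite{Lew}. We impose the vanishing conditions at the points, as in Stepanov's method and in list decoding with derivative variables.

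\begin{lemma}\label{lem:rich}
There is a constant $C=C(s)$ with the following property. If $\cP\subseteq\F^2$ has $n$ points and
\[
C\max\{1,n/p\}\le t\le(sn)^{1/2},
\]
then there are $O(n^2/t^3)$ pairs $(c,b)$ with $|\gamma_{c,b}\cap\cP|\ge t$.
\end{lemma}

\begin{proof}
Call such a pair \emph{rich}. Put $C_1=16s^2(s+2)$, $C=2(C_1+s)$ and
\[
k=\lceil C_1n/t^2\rceil,\qquad D=\lfloor kt/(4s)\rfloor .
\]
The hypotheses give $k\le(C_1+s)n/t^2$ and
\begin{equation}\label{eq:degrees}
(s+1)D+k<kt<p.
\end{equation}
On the ring $\mathcal R=\F[x,z,w,w^{-1}]$ consider the derivation
\[
\partial=\partial_x-sw^{s+1}\partial_z-w^2\partial_w .
\]
For $F\in\mathcal R$ let $F_{c,b}=F\bigl(x,\,b+(x-c)^{-s},\,(x-c)^{-1}\bigr)\in\F(x)$. By the chain rule, $(\partial F)_{c,b}$ is the derivative of $F_{c,b}$.

\smallskip\noindent\emph{Interpolation.}
We seek a nonzero $Q\in\F[x,z,w]$, of degree at most $D$ in each of $x,z$ and at most $k$ in $w$, such that
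\[
(\partial^jQ)(x_0,z_0,w)=0\ \text{ in }\F[w]\qquad\bigl((x_0,z_0)\in\cP,\ 0\le j<k\bigr).
\]
Since $\deg_w\partial^jQ\le k+(s+1)j$, this is a system of at most $(s+2)k^2n$ homogeneous linear equations. The number of unknowns is
\[
(D+1)^2(k+1)>\frac{k^3t^2}{16s^2}\ge(s+2)k^2n,
\]
so $Q$ exists.

Let $(c,b)$ be rich. The derivatives of $Q_{c,b}$ of orders $0,\dots,k-1$ vanish at $t$ or more points $x_0\ne c$. As $k<p$, each of these points is a zero of multiplicity at least $k$. But $(x-c)^{sD+k}Q_{c,b}$ is a polynomial of degree at most $(s+1)D+k$, so $Q_{c,b}=0$ by \eqref{eq:degrees}. Hence $F_{c,b}=0$ for some irreducible factor $F$ of $Q$ in $\F[x,z,w]$, and this factor involves $z$ or $w$. We distinguish two kinds of factors.

\smallskip\noindent\emph{Factors with $F\nmid\partial F$.}
By Gauss's lemma, $F$ and $\partial F$ are coprime in $\F(x)[z,w]$. Each pair with $F_{c,b}=0$ also has $(\partial F)_{c,b}=0$. It therefore gives a common zero $\bigl(b+(x-c)^{-s},(x-c)^{-1}\bigr)\in\F(x)^2$, and distinct pairs give distinct zeros. If $F$ has bidegree $(d,e)$ in $(z,w)$, then $\partial F$ has bidegree at most $(d,e+s+1)$. By B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$, there are at most $d(2e+s+1)$ common zeros. Summing over $F$, these factors account for $O(Dk)=O(n^2/t^3)$ rich pairs.

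\smallskip\noindent\emph{Factors with $F\mid\partial F$.}
Put $u=x-w^{-1}$ and $v=z-w^s$. Then $\mathcal R=\F[u,v,w,w^{-1}]$, and in these coordinates $\partial=-w^2\partial_w$. Write $F=w^jG$, where $j\in\mathbb Z$ and $G\in\F[u,v,w]$ is not divisible by $w$. Then $\deg_wG\le(s+1)D+k<p$.

The assumption says that $G$ divides $\partial_wG$ in $\mathcal R$, and hence in $\F[u,v,w]$. Thus $\partial_wG=0$, and $G\in\F[u,v]$ because $\deg_wG<p$. It follows that $F_{c,b}=0$ exactly when $G(c,b)=0$. The highest and lowest powers of $w$ in $G(x-w^{-1},z-w^s)$ have exponents $s\deg_vG$ and $-\deg_uG$, so $\deg G\le\deg_wF$. Consequently all the remaining rich pairs are zeros of one nonzero polynomial $G_0\in\F[u,v]$ of degree at most $k$.

Let $R_0$ be the number of these pairs. A point $(x_0,z_0)$ lies on $\gamma_{c,b}$ if and only if $(c,b)$ is a zero of $(z_0-v)(x_0-u)^s-1$. These polynomials are irreducible and pairwise non-proportional, so at most $\min\{k,n\}$ of them divide $G_0$. Call the corresponding points of $\cP$ exceptional. By B\'ezout's theorem, any other point lies on at most $(s+1)k$ of the $R_0$ curves.

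Two distinct points $(x_0,z_0)$ and $(x_1,z_1)$ lie together on at most $2s$ curves $\gamma_{c,b}$. Indeed, we must have $x_0\ne x_1$ and $(x_0-c)^{-s}-(x_1-c)^{-s}=z_0-z_1$, and $c$ determines $b$. Applying $j\le1+\binom j2$ to the number $j$ of exceptional points on each curve, we obtain
\[
tR_0\le(s+1)kn+R_0+s\min\{k,n\}^2 .
\]
Hence $R_0\ll kn/t\ll n^2/t^3$.
\end{proof}

We next adapt the classical incidence argument for convex sequences; see \cite{ENR}, and \cite{IKRT} for the higher energies. Lewko \cite{Lew} uses a similar iteration for the parabola. What matters for us is that the resulting bound retains a gain from $\cA$.

\begin{lemma}\label{lem:conv}
For every fixed integer $\ell\ge1$,
\[
H^2\|\nu_\cA^{*\ell}\|_2^2\ll\bigl(H^2\|\nu_\cA\|_2^2\bigr)^{2^{1-\ell}}.
\]
\end{lemma}

\begin{proof}
Let $\cZ\subseteq\F$ have $Z\ge1$ elements, and put
\[
R(b)=\#\{x\in\cX:b+x^{-s}\in\cZ\}.
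\]
Take $\cP=\{1,\dots,2H\}\times\cZ$, so that $n=2HZ$. If $x=L+i$ is counted by $R(b)$ and $1\le j\le H$, then $(i+j,\,b+x^{-s})$ is a point of $\cP$ on $\gamma_{j-L,b}$. Thus each $b$ gives $H$ curves containing at least $R(b)$ points of $\cP$.

We have $R(b)\le\min\{H,sZ\}\le(sn)^{1/2}$. Also $n/p\le2Z^{1/2}$, since $H\le p^{1/2}$ and $Z\le p$. Lemma~\ref{lem:rich} therefore shows that
\[
\#\{b:R(b)\ge t\}\ll HZ^2/t^3\qquad\text{for all }t\ge t_0:=2CZ^{1/2}.
\]
Since $\sum_bR(b)=HZ$, dyadic summation gives
\[
\sum_bR(b)^2\ll t_0HZ+HZ^2/t_0\ll HZ^{3/2}.
\]
Applied to $-a^{-1}\cZ$, this says that $\|\nu_{\{a\}}*1_\cZ\|_2\ll H^{-1/2}Z^{3/4}$ for every $a\ne0$. The same bound holds for $\nu_\cA$, which is the average of the $\nu_{\{a\}}$ over $a\in\cA$.

Now let $g$ be a probability distribution on $\F$. Write $g=\int_0^\infty1_{\{g>y\}}\,dy$ and note that $|\{g>y\}|\le\min\{y^{-1},\|g\|_2^2\,y^{-2}\}$. By Minkowski's inequality,
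\[
\|\nu_\cA*g\|_2\ll H^{-1/2}\int_0^\infty\min\{y^{-1},\|g\|_2^2\,y^{-2}\}^{3/4}\,dy\ll H^{-1/2}\|g\|_2^{1/2}.
\]
In other words $H\|\nu_\cA*g\|_2\ll(H\|g\|_2)^{1/2}$. Taking $g=\nu_\cA^{*\ell}$, the lemma follows by induction on $\ell$.
\end{proof}

For $s=1$ there is a sharper bound for the energy of $\eta$. It follows from \cite[Theorem~1]{CG}, and we recall the short argument.

\begin{lemma}\label{lem:recip}
If $s=1$, then $\|\eta*\eta\|_2^2\lesssim H^{-2}+(Hp)^{-1/2}$.
\end{lemma}

\begin{proof}
The equation $x^{-1}+y^{-1}=\lambda$ has at most $H$ solutions in $\cX^2$ when $\lambda=0$. It is therefore enough to show that it has $\lesssim1+H^{3/2}p^{-1/2}$ solutions when $\lambda\ne0$. With $K=L-\lambda^{-1}$ it becomes
\[
(i+K)(j+K)\equiv\lambda^{-2}\pmod p,\qquad 1\le i,j\le H .
\]
By Dirichlet's theorem there are integers $q,u$ with $1\le q\le(p/H)^{1/2}$, $|u|\ll(pH)^{1/2}$ and $u\equiv qK\pmod p$. The integer $qij+u(i+j)$ lies in a fixed class modulo $p$ and is $O(H^{3/2}p^{1/2})$, so it takes $O(1+H^{3/2}p^{-1/2})$ values. Each value determines the integer $(qi+u)(qj+u)$, which is congruent to $q^2\lambda^{-2}$ and hence nonzero. The divisor bound leaves $p^{o(1)}$ pairs $(i,j)$ for each value.
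\end{proof}

Finally, we use Rudnev's theorem \cite{Rud} in the following form. If $n\le p^2$, then $n$ points and $n$ planes in $\F^3$, with at most $k$ of the points on any line, form $O(n^{3/2}+kn)$ incidences. The next lemma is a standard consequence; see \cite{PS} for its kind of use in trilinear sums.

\begin{lemma}\label{lem:rudnev}
Let $\cA,\cM\subseteq\F^*$, with $|\cM|=N\le p^{1/2}$ and $|\cA|=A\le N^2$. Then the equation
\[
a_1m_1-a_2m_2=a_3m_3-a_4m_4\qquad(a_i\in\cA,\ m_i\in\cM)
\]
has $O(A^{7/2}N^3)$ solutions.
\end{lemma}

\begin{proof}
Fix $a_2$ and $a_4$. The solutions are incidences between the points $(m_1,a_3,m_2)$ and the planes
\[
a_1X-m_3Y-a_2Z+a_4m_4=0 .
\]
There are $n=AN^2\le p^2$ points and $n$ distinct planes. A line contains at most $\max\{A,N\}\le n^{1/2}$ of the points. So there are $O(A^{3/2}N^3)$ solutions for each of the $A^2$ pairs $(a_2,a_4)$.
\end{proof}

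\section{Large values and moment estimates}\label{sec:moments}

Let $0<\sigma\le1$, and let $\cA\subseteq\F^*$ be a set of $A\ge1$ frequencies such that
\begin{equation}\label{eq:large}
|S(a)|\ge\sigma HM\qquad(a\in\cA).
\end{equation}
Choose $\theta_a$ with $|\theta_a|=1$ and $\theta_aS(a)=|S(a)|$. For $r\ge2$, splitting the values $|S(a)|/(HM)\ge p^{-2}$ into dyadic ranges gives
\begin{equation}\label{eq:dyadic}
W_r\lesssim p^{-3}+\sup A\sigma^r,
\end{equation}
where the supremum is over all $\cA$ and $\sigma$ satisfying \eqref{eq:large}. Every bound that we claim for $W_r$ exceeds $p^{-3}$, so it suffices to estimate $A\sigma^r$. Put
\[
B=\frac p{MH^2}.
\]

\begin{proposition}\label{prop:large}
Under \eqref{eq:large} we have
\begin{equation}\label{eq:L2}
A\sigma^2\lesssim p\rho(M)/H
\end{equation}
and, for every fixed integer $\ell\ge1$,
\begin{equation}\label{eq:dual}
\sigma^{2\ell}\lesssim B\bigl(H\rho(A)\bigr)^{2^{1-\ell}}.
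\end{equation}
\end{proposition}

\begin{proof}
Since $S(a)/(HM)=\widehat{\nu_\cM}(a)$, the first bound follows from \eqref{eq:parseval} and Lemma~\ref{lem:mult}. For the second, put
\[
f(t)=\frac1{AH}\sum_{\substack{a\in\cA,\ x\in\cX\\ ax^{-s}=t}}\theta_a ,
\]
so that $|f|\le\nu_\cA$. Changing the order of summation,
\[
\sigma\le\frac1{AHM}\sum_{a\in\cA}\theta_aS(a)=\frac1M\sum_{m\in\cM}\widehat f(m).
\]
By H\"older's inequality and \eqref{eq:parseval},
\[
M\sigma^{2\ell}\le\sum_{m\in\F}|\widehat f(m)|^{2\ell}=p\|f^{*\ell}\|_2^2\le p\|\nu_\cA^{*\ell}\|_2^2 .
\]
Now apply Lemma~\ref{lem:conv} and then Lemma~\ref{lem:mult}.
\end{proof}

According to which term of $\rho(A)$ is largest, \eqref{eq:dual} gives one of three conclusions.
\begin{enumerate}
\item[(a)] If $1/A$ is largest, then $\ell=1,2,3$ give
\[
A\sigma^2\lesssim HB,\qquad A\sigma^8\lesssim HB^2,\qquad A\sigma^{24}\lesssim HB^4 .
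\]
\item[(b)] If $1/H$ is largest, then $\ell=1$ gives $\sigma^2\lesssim B$.
\item[(c)] If $(Ap)^{-1/4}$ is largest, then $A\ge p^{1/3}$, and $\ell=1$ gives
\[
A\sigma^8\lesssim B^4H^4/p,\qquad\sigma^2\lesssim BHp^{-1/3}.
\]
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:moments}(i)]
Here $B=p/N^3\le1$ and $\rho(N)\ll(Np)^{-1/4}$, so \eqref{eq:L2} reads
\begin{equation}\label{eq:L2bal}
A\sigma^2\lesssim NB^{3/4}.
\end{equation}
In case (a), weighted geometric means of consecutive bounds give
\[
A\sigma^r\lesssim NB^{(r+4)/6}\quad(2\le r\le8),\qquad
A\sigma^r\lesssim NB^{(r+8)/8}\quad(8\le r\le24).
\]
In case (b), \eqref{eq:L2bal} gives
\[
A\sigma^r\lesssim NB^{3/4+(r-2)/2}\le NB^{3r/8}.
\]
In case (c) we have $A\sigma^8\lesssim NB^3$ and $\sigma^2\lesssim B^{2/3}$. For $2\le r\le8$, a weighted geometric mean of the first of these and \eqref{eq:L2bal} gives $A\sigma^r\lesssim NB^{3r/8}$. For $r\ge8$ we get
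\[
A\sigma^r\lesssim NB^{3+(r-8)/3}\le NB^{(r+8)/8}.
\]
So $A\sigma^r\lesssim NB^{\phi(r)}$ in every case, and \eqref{eq:dyadic} completes the proof.
\end{proof}

For large $r$ we group $a$ with $m$ instead of with $x$.

\begin{proposition}\label{prop:high}
Let $H=M=N\le p^{1/2}$, fix an integer $\ell\ge1$, and put $\tau=\|\eta^{*\ell}\|_2^2$. Then
\[
W_{8\ell}\lesssim(p\tau/N)^2.
\]
\end{proposition}

\begin{proof}
Assume \eqref{eq:large}. Since $S(a)=N\sum_{m\in\cM}\widehat\eta(am)$, H\"older's inequality and \eqref{eq:parseval} give
\begin{equation}\label{eq:mink}
A\sigma^{2\ell}\le\frac1N\sum_{m\in\cM}\sum_{a\in\F}|\widehat\eta(am)|^{2\ell}=p\tau .
\end{equation}
Choose $\cA'\subseteq\cA$ with $A'=\min\{A,N^2\}$ elements, and put
\[
h(t)=\frac1{A'N}\sum_{\substack{a\in\cA',\ m\in\cM\\ am=t}}\theta_a .
\]
Then $\sigma\le\sum_y\eta(y)\widehat h(y)$. Let $\omega$ be the distribution of $a_1m_1-a_2m_2$, where $a_1,a_2\in\cA'$ and $m_1,m_2\in\cM$ are uniform and independent. By the Cauchy--Schwarz inequality,
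\[
\sigma^2\le\sum_y\eta(y)|\widehat h(y)|^2
=\sum_{t_1,t_2}h(t_1)\overline{h(t_2)}\,\widehat\eta(t_1-t_2)
\le\sum_u\omega(u)|\widehat\eta(u)| .
\]
As $\omega$ is a probability distribution, H\"older's inequality gives $\sigma^{2\ell}\le\sum_u\omega(u)|\widehat\eta(u)|^\ell$. Using Cauchy--Schwarz again, and then Lemma~\ref{lem:rudnev}, we find that
\[
\sigma^{4\ell}\le p\tau\|\omega\|_2^2\ll\frac{p\tau}{N\sqrt{A'}} .
\]
If $A\le N^2$, squaring gives $A\sigma^{8\ell}\ll(p\tau/N)^2$. If $A>N^2$, then $\sigma^{4\ell}\ll p\tau/N^2$. Multiplying this by \eqref{eq:mink} gives $A\sigma^{6\ell}\ll(p\tau/N)^2$, which is stronger because $\sigma\le1$. Now apply \eqref{eq:dyadic}, noting that $p\tau\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}(ii) and (iii)]
Since $\|\eta\|_2^2\le s/N$, Lemma~\ref{lem:conv} with $\cA=\{1\}$ gives $\tau\ll N^{-2+2^{1-\ell}}$. Proposition~\ref{prop:high} then gives (ii). If $s=1$, $\ell=2$ and $N\ge p^{1/3}$, then Lemma~\ref{lem:recip} gives $\tau\lesssim(Np)^{-1/2}$. Hence $W_{16}\lesssim p/N^3$, which is (iii).
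\end{proof}

\section{The five-term congruence}\label{sec:five}

Let $S_i$ be the sum $S$ formed with $\cM_i$ and $\cX_i$. Fourier inversion gives
\[
T_r(\lambda)=\frac1p\sum_{a\in\F}S_1(a)\cdots S_r(a)\ep(-a\lambda).
\]
Separating the term $a=0$ and applying H\"older's inequality, we obtain
\begin{equation}\label{eq:fourier}
\left|\frac{pT_r(\lambda)}{(HM)^r}-1\right|\le\max_{1\le i\le r}W_r(\cM_i,\cX_i).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
The hypotheses imply $M\ge p^{1/3}$, $\varepsilon\le2$ and
\[
HB^{3/2}=\Bigl(\frac{p^3}{H^4M^3}\Bigr)^{1/2}\le p^{-\varepsilon/2}.
\]
By \eqref{eq:dyadic} and \eqref{eq:fourier}, it is enough to show that \eqref{eq:large} implies $A\sigma^5\lesssim p^{-\varepsilon/2}$. We use the three cases of Section~\ref{sec:moments}. In case (a),
\[
A\sigma^5=(A\sigma^2)^{1/2}(A\sigma^8)^{1/2}\lesssim HB^{3/2},
\]
as required. It remains to consider (b) and (c).

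Suppose first that $H\ge p^{1/3}$. Then $\rho(M)\le3p^{-1/3}$, and \eqref{eq:L2} gives $A\sigma^2\lesssim p^{2/3}/H\le H$. In case (b) this yields $A\sigma^5\lesssim HB^{3/2}$. In case (c),
\[
A\sigma^5\lesssim\Bigl(\frac{p^{2/3}}H\cdot\frac{B^4H^4}p\Bigr)^{1/2}
=HB^{3/2}\Bigl(\frac{p^{2/3}}{HM}\Bigr)^{1/2}\le HB^{3/2}.
\]

Suppose next that $H<p^{1/3}$. Then
\[
(Ap)^{-1/4}<A^{-1/4}H^{-3/4}\le\max\{1/A,1/H\},
\]
so case (c) does not occur. In case (b) we have $\sigma^2\lesssim B$. Since $\rho(M)\ll1/H$, the bound \eqref{eq:L2} gives
\[
A\sigma^5\lesssim\frac p{H^2}B^{3/2}=\Bigl(\frac{p^5}{H^{10}M^3}\Bigr)^{1/2}.
\]
We may also use Zhi's fourth moment \cite[Theorem~1.1]{Zhi}, which states that
\[
W_4\lesssim p\bigl(H+\min\{M,p^{1/2}\}\bigr)^2(HM)^{-2}.
\]
It implies $A\sigma^4\lesssim p^2(HM)^{-2}$, and so
\[
A\sigma^5\lesssim\frac{p^2}{H^2M^2}B^{1/2}=\Bigl(\frac{p^5}{H^6M^5}\Bigr)^{1/2}.
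\]
By hypothesis, one of the two bounds for $A\sigma^5$ is at most $p^{-\varepsilon/2}$.
\end{proof}

In the balanced case, long intervals reduce to short ones.

\begin{lemma}\label{lem:split}
Let $|\cM|=|\cX|=N>p^{1/2}$ and $r\ge1$. Then $W_r(\cM,\cX)\le W_r(\cM',\cX')$ for some subset $\cM'\subseteq\cM$ and some subinterval $\cX'\subseteq\cX$ with
\[
p^{1/2}/3\le|\cM'|=|\cX'|\le p^{1/2}.
\]
\end{lemma}

\begin{proof}
Cut $\cX$ into intervals $\cX'$ whose lengths lie in the stated range. The uniform distribution on $\cM$ is the average of the uniform distributions on its subsets of size $|\cX'|$. Hence $S/N^2$ is a convex combination of the normalized sums attached to pairs $(\cM',\cX')$ of the required kind. Apply Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:five}]
For $N\le p^{1/2}$ apply Theorem~\ref{thm:five}, since $H^4M^3=N^7>p^{3+7\varepsilon}$. For $N>p^{1/2}$, Lemma~\ref{lem:split} and Theorem~\ref{thm:moments}(i) give $W_5\lesssim p^{-1/4}$, and we use \eqref{eq:fourier}.
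\end{proof}

\section{Thresholds in the balanced case}\label{sec:balanced}

\begin{proof}[Proof of Theorem~\ref{thm:r}]
By \eqref{eq:fourier} we need a power saving in $W_r$. Every exponent in the theorem lies in $[1/3,1/2)$. By Lemma~\ref{lem:split}, after decreasing $\varepsilon$ if necessary, we may therefore assume that $N\le p^{1/2}$. Then Theorem~\ref{thm:moments} applies.

For $3\le r\le24$, part (i) gives $W_r\lesssim p^{\phi(r)}N^{1-3\phi(r)}$. We have $\phi(3)=9/8$, while $\phi(r)=(r+4)/6$ for $4\le r\le8$ and $\phi(r)=(r+8)/8$ for $9\le r\le24$. In each range
\[
\frac{\phi(r)}{3\phi(r)-1}=\beta_r,
\]
so $W_r\lesssim p^{-(3\phi(r)-1)\varepsilon}$.

For $r\ge25$, take $\ell=\lfloor r/8\rfloor$. Since $|S(a)|\le N^2$, part (ii) gives
\[
W_r\le W_{8\ell}\lesssim\bigl(pN^{-1/\beta_r}\bigr)^2\le p^{-2\varepsilon/\beta_r}.
\]

Now let $s=1$. If $r\ge16$ and $N>p^{1/3+\varepsilon}$, part (iii) gives $W_r\le W_{16}\lesssim p^{-3\varepsilon}$. If $8\le r\le16$, we interpolate between part (iii) and the bound $W_8\lesssim p^2/N^5$ from part (i):
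\[
W_r\le W_8^{(16-r)/8}W_{16}^{(r-8)/8}\lesssim\bigl(p^{24-r}N^{-(56-2r)}\bigr)^{1/8}.
\]
This saves a power of $p$ in the stated range.
\end{proof}

We close by explaining what an exponent below $1/3$ would require. Suppose that \eqref{eq:asymp} holds for some even $r$ and $H=M=N$, uniformly in the sets. Then, for large $p$, fewer than $6N$ nonzero residues $t$ satisfy
\[
\Bigl|\sum_{x\in\cX}\ep(tx^{-s})\Bigr|\ge Np^{-\delta/(2r)}.
\]
Otherwise $N$ of these sums lie in one sector of angle $\pi/3$. Taking the corresponding $t$ as $\cM$ gives $|S(1)|\ge\frac12N^2p^{-\delta/(2r)}$. Now let all $\cX_i=\cX$, and let half of the $\cM_i$ be $\cM$ and the other half $-\cM$. Then
\[
T_r(0)=\frac{N^{2r}}p(1+W_r),\qquad W_r\ge2^{-r}p^{-\delta/2},
\]
which contradicts \eqref{eq:asymp}.

The energy estimates of Lemmas~\ref{lem:conv} and~\ref{lem:recip} bound the number of such $t$ by about $p/N^2$ at best, and this exceeds $N$ when $N<p^{1/3}$. Passing the cube root, with any number of terms, therefore calls for a stronger large values theorem for short Kloosterman sums. We leave this open.

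\end{document}
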